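\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\co}{\colon\thinspace}
\newcommand{\inter}{\operatorname{int}}

\begin{document}

\title{Spun surfaces and weakly $A-B$ slice links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman reformulated the $4$-dimensional topological surgery conjecture as
the $A-B$ slice problem, a question about re-embedding the parts of
decompositions of the $4$-ball. In the weak form of the problem the
re-embeddings are arbitrary, and Krushkal proved that this form has a solution
for every link with trivial linking numbers. We give a short proof of his
theorem. The decompositions are obtained by spinning a surface and then handing
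the inside of one part over to the other part. The argument needs no Kirby
calculus and no slicing of auxiliary links.
\end{abstract}

\maketitle

\section{Introduction} \label{introduction}

The classification theory of topological $4$-manifolds rests on Freedman's disk
embedding theorem \cite{F0}, \cite{FQ}. It yields surgery and the s-cobordism
theorem for \emph{good} fundamental groups, among them the groups of
subexponential growth \cite{FT}, \cite{KQ}. Freedman conjectured \cite{F1} that
surgery breaks down for non-abelian free groups. (A recent preprint \cite{O}
announces that these groups are not good. Nothing below depends on it.) In
\cite{F2}, \cite{F3} he translated his conjecture into a problem about links.

The problem involves \emph{decompositions} $D^4=A\cup B$, whose parts meet
$S^3=\partial D^4$ in complementary solid tori. The cores $\alpha,\beta$ of
these solid tori are the \emph{attaching curves}. A link is \emph{weakly $A-B$
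slice} if one can assign a decomposition to each component, and embed all the
parts disjointly in $D^4$, so that the curves $\alpha$ trace out the link and
the curves $\beta$ trace out its untwisted parallel copy. It is \emph{$A-B$
slice} if each of the embeddings can be chosen to extend to a homeomorphism of
$D^4$. Surgery for free groups would imply that the Borromean rings are $A-B$
slice. Partial obstructions \cite{FL}, \cite{K0} suggested that they are not
even weakly $A-B$ slice, but Krushkal showed that they are. The purpose of this
paper is to give a simple proof of his result.

\begin{thm}[Krushkal \cite{K1}] \label{theorem} \sl
Every link in $S^3$ whose pairwise linking numbers vanish is weakly $A-B$
slice. In particular, this holds for the Borromean rings.
\end{thm}

The condition on the linking numbers is also necessary, see section
\ref{duality}.

Following \cite{K1}, call a $4$-manifold $M$ with a curve
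$\gamma\subset\partial M$ \emph{robust} if the only links that bound disjoint
copies of $(M,\gamma)$ in $D^4$ are homotopically trivial in the sense of
Milnor \cite{M}. Our construction also recovers the second result of \cite{K1}.

\begin{cor} \label{corollary} \sl
Some decomposition of $D^4$ has two non-robust parts.
\end{cor}

The strategy of the proof is taken from \cite{K1}. Given a surface $S$ with one
boundary component, one looks for a decomposition in which $A$ embeds in
$S\times D^2$, and $B$ embeds in a collar on its attaching curve. All of the
difficulty lies in finding it. In \cite{K1} this is done in genus one by
modifying the Kirby diagram of a model decomposition from \cite{FL}. The two
embeddings are found by solving two relative slice problems and checking that
some of the resulting slices are standard, and higher genus is treated by
analogy. That example is analyzed further in \cite{K2} and applied in
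\cite{FK1}. A different relaxation of the $A-B$ slice problem is solved in
\cite{FK2}. We are not aware of another proof of theorem \ref{theorem}.

What is new here is the decomposition, for which both embeddings can be seen
directly in every genus. Spinning $S$, as in Artin's construction of knotted
spheres \cite{A}, gives a hypersurface $S\times S^1$ that cuts $D^4$ into two
parts $P$ and $Q$. The part $Q$ lies in a collar, and $P$ has \emph{the same
boundary} as $S\times D^2$. Let $A$ be a thin layer along $\partial P$, so that
$A$ fits into $S\times D^2$ as well. The rest of $P$ is handed over to $B$.
This does no harm, since a subset of $D^4$ can be re-embedded in an arbitrarily
small ball. Finally, a hole drilled through the layer makes $B$ connected.

Section \ref{ABslice} fixes the definitions, and section \ref{duality} recalls
why the linking numbers have to vanish. The proof of theorem \ref{theorem},
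which is independent of section \ref{duality}, occupies sections
\ref{decompositions} and \ref{proof}.

\section{The $A-B$ slice problem} \label{ABslice}

Let $D^4$ be the unit ball in ${\mathbb C}^2$ with coordinates $(z,w)$, and put
$c=1/\sqrt2$. The solid tori
$$V_\alpha=S^3\cap\{|w|\leq c\},\qquad V_\beta=S^3\cap\{|w|\geq c\}$$
meet in the torus $T=\{|z|=|w|=c\}$. Their cores are $\alpha=S^3\cap\{w=0\}$
and $\beta=S^3\cap\{z=0\}$. For a codimension zero submanifold $M\subset D^4$,
write $\partial^+M=M\cap S^3$, and let $\partial^-M$ be the closure of
$\partial M\smallsetminus\partial^+M$. The following definitions are those of
\cite{F3}, \cite{FL}, \cite{K1}.

\begin{definition}
Two compact codimension zero submanifolds $A,B$ form a \emph{decomposition} of
$D^4$ if
$$A\cup B=D^4,\qquad A\cap B=\partial^-A=\partial^-B,\qquad
\partial^+A=V_\alpha,\qquad \partial^+B=V_\beta.$$
\end{definition}

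\begin{definition}
Let $L=(l_1,\ldots,l_n)$ be a link in $S^3$, with untwisted parallel copy
$(l'_1,\ldots,l'_n)$. Then $L$ is \emph{weakly $A-B$ slice} if there are
decompositions $(A_i,B_i)$, $i=1,\ldots,n$, and embeddings
$\phi_i\co A_i\to D^4$, $\psi_i\co B_i\to D^4$ whose $2n$ images are pairwise
disjoint, such that $\phi_i(\alpha)=l_i$ and $\psi_i(\beta)=l'_i$.
\end{definition}

Our embeddings will satisfy the strictest boundary conditions one might add to
this definition. Each image will meet $S^3$ exactly in the image of $V_\alpha$
or $V_\beta$, which will be a tubular neighborhood of $l_i$ or $l'_i$, and zero
framings will be preserved.

The manifolds we construct are smooth with corners. All balls, collars and maps
are piecewise smooth, so no wild embeddings arise. Besides collars and tubular
neighborhoods, we use two standard facts about a compact $4$-manifold $M$, see
\cite[Chapter 3]{RS}.

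\begin{enumerate}
\item[(I)] If $\partial M$ is connected, then any $3$-ball in $\partial M$ is
carried onto any other by some homeomorphism of $M$.
\item[(II)] Glue a $4$-ball to $M$ along $3$-balls in their boundaries. The
result is homeomorphic to $M$, by a homeomorphism that is the identity outside
any given neighborhood of the added ball.
\end{enumerate}

\section{Duality and linking numbers} \label{duality}

For completeness we include the converse of theorem \ref{theorem}, also proved
in \cite{K1}.

\begin{proposition} \sl
The pairwise linking numbers of a weakly $A-B$ slice link vanish.
\end{proposition}

\begin{proof}
We use rational coefficients. In any decomposition, $A\cap B$ is a compact
orientable $3$-manifold with boundary $T$. By Poincar\'e--Lefschetz duality,
some non-zero class $x\in H_1(T)$ vanishes in $A\cap B$, and hence in both $A$
and $B$. Since $H_1(T)\cong H_1(V_\alpha)\oplus H_1(V_\beta)$, the class $x$ is
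a non-zero multiple of the core in at least one of the two solid tori. So
$\alpha$ is null-homologous in $A$, or $\beta$ is null-homologous in $B$.
It follows that for $i\neq j$, one of $l_i,l'_i$ and one of $l_j,l'_j$ bound
disjoint rational $2$-chains in $D^4$. The linking number of these two curves
is therefore zero, and it equals ${\rm lk}(l_i,l_j)$.
\end{proof}

\section{Decompositions of $D^4$} \label{decompositions}

Consider the half-ball $H$ and the projection $p$ given by
$$H=\{(z,t)\in{\mathbb C}\times[0,\infty) : |z|^2+t^2\leq1\},\qquad
p\co D^4\to H,\quad p(z,w)=(z,|w|).$$
Over $\{t>0\}$ the map $p$ is a trivial circle bundle, with fiber coordinate
$w/|w|$. The cap $H\cap\{t\geq c\}$ is a $3$-ball meeting the hemisphere in a
disk. Its preimage
$$K=D^4\cap\{|w|\geq c\}$$
is therefore a \emph{collar} on $\beta$, that is,
$(K,V_\beta)\cong(V_\beta\times[0,1],V_\beta\times 0)$.

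Fix $g\geq0$. Add $g$ small unknotted tubes to the upper side of the flat disk
$H\cap\{t=c\}$, within the interior of $H$. The result is an orientable surface
$S$ of genus $g$ whose boundary is the circle $\{|z|=t=c\}$. It cuts $H$ into a
lower part $X$ and an upper part $Y$, and $Y$ is contained in the cap. Set
$$P=p^{-1}(X),\qquad Q=p^{-1}(Y),\qquad \Sigma=p^{-1}(S).$$
Then $(P,Q)$ is a decomposition of $D^4$, with $P\cap Q=\Sigma$ and
$Q\subset K$.

\begin{proposition} \label{boundary} \sl
There is a homeomorphism $h\co\partial P\to\partial(S\times D^2)$ that takes
$V_\alpha$ onto $\partial S\times D^2$, and takes $\alpha$ with its zero framing
to $\partial S\times0$ with the product framing. In particular, $\partial P$ is
connected.
\end{proposition}

\begin{proof}
We have $\partial P=V_\alpha\cup_T\Sigma$ and
$\partial(S\times D^2)=(\partial S\times D^2)\cup(S\times S^1)$. The formulas
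$$h(z,w)=\Big(\Big(\frac{cz}{|z|},c\Big),\frac wc\Big)\ \text{ on }V_\alpha,
\qquad h(z,w)=\Big((z,|w|),\frac{w}{|w|}\Big)\ \text{ on }\Sigma$$
define homeomorphisms $V_\alpha\to\partial S\times D^2$ and
$\Sigma\to S\times S^1$, which agree on $T$. The circles $\{w={\rm const}\}$ in
$V_\alpha$ define the zero framing of $\alpha$, and $h$ sends them to the
circles $\partial S\times{\rm point}$.
\end{proof}

We now hollow out $P$. Choose a collar $\partial P\times[0,1]\subset P$, with
$\partial P\times0=\partial P$. What remains,
$$C=P\smallsetminus(\partial P\times[0,1)),$$
is a copy of $P$ lying in the interior of $D^4$. Choose also a closed $3$-ball
$U\subset\inter\Sigma$.

\begin{definition} \label{definition}
The \emph{genus $g$ decomposition} of $D^4$ consists of
$$A=(\partial P\smallsetminus\inter U)\times[0,1],\qquad
B=Q\,\cup\,(U\times[0,1])\,\cup\,C.$$
\end{definition}

Thus $A$ is a thickened punctured $3$-manifold, and $B$ consists of the
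disjoint manifolds $Q$ and $C$ joined by the $1$-handle $U\times[0,1]$. Both
are compact and connected, and their union is $D^4$. The $1$-handle and $C$
miss $S^3$, so $\partial^+A=V_\alpha$ and $\partial^+B=V_\beta$. Finally,
$A\cap B$, $\partial^-A$ and $\partial^-B$ are all equal to
$$\big((\Sigma\smallsetminus\inter U)\times0\big)\,\cup\,
\big(\partial U\times[0,1]\big)\,\cup\,
\big((\partial P\smallsetminus\inter U)\times1\big).$$
So $(A,B)$ is indeed a decomposition.

\section{Proof of theorem \ref{theorem}: two embeddings} \label{proof}

Let $(A,B)$ be the genus $g$ decomposition.

\begin{lemma} \label{lemma A} \sl
There is an embedding $A\to S\times D^2$ whose restriction to $V_\alpha$ is the
homeomorphism $h\co V_\alpha\to\partial S\times D^2$.
\end{lemma}

\begin{proof}
Take the composition
$$A\ \subset\ \partial P\times[0,1]\ \xrightarrow{\ h\times{\rm id}\ }\
\partial(S\times D^2)\times[0,1]\ \subset\ S\times D^2,$$
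where the last inclusion is a collar of the boundary.
\end{proof}

\begin{lemma} \label{lemma B} \sl
There is an embedding of $B$ in the collar $K$ which is the identity on
$V_\beta$.
\end{lemma}

\begin{proof}
In terms of boundary connected sums, the argument is
$$B\ \cong\ Q\,\natural\,P\ \subset\ Q\,\natural\,D^4\ \cong\ Q\ \subset\ K.$$
Here are the details. Since $C\cong P$ and $\partial P$ is connected, (I)
provides a homeomorphism $C\to P$ that takes the $3$-ball $U\times1$ into
$V_\alpha\subset S^3$. Regard it as an embedding $f\co C\to D'$ into a separate
copy $D'$ of $D^4$, so that $f(U\times1)\subset\partial D'$. Form
$$Q'=Q\,\cup\,(U\times[0,1])\,\cup\,D',$$
where $D'$ is glued on along $U\times1$ by means of $f$. The identity on
$Q\cup(U\times[0,1])$ and the map $f$ on $C$ together embed $B$ in $Q'$. On the
other hand, $Q'$ arises from $Q$ by gluing on two $4$-balls in succession, each
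along a $3$-ball disjoint from $V_\beta$. By (II) there is a homeomorphism
$Q'\to Q$ which is the identity on $V_\beta$. Compose these two maps with the
inclusion $Q\subset K$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem}]
Let $L=(l_1,\ldots,l_n)$ have trivial linking numbers. We first recall the
standard construction of disjoint surfaces in $D^4$ bounded by its components.
Choose a connected Seifert surface $F_i$ for $l_i$, transverse to the other
components. For $j\neq i$ the signs of the points of $F_i\cap l_j$ sum to zero.
If there are any such points, then two that are consecutive on $l_j$ have
opposite signs, and tubing $F_i$ along the arc between them removes both.
Repeating this, we make $F_i$ disjoint from all $l_j$ with $j\neq i$. In a
collar $S^3\times[0,1]$ of $\partial D^4$, pick levels $0<t_1<\cdots<t_n<1$ and
set
$$S_i=(l_i\times[0,t_i])\cup(F_i\times t_i).$$
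After their corners are rounded, these are disjoint, properly embedded,
orientable surfaces with $\partial S_i=l_i$.

An orientable plane bundle over a connected surface with non-empty boundary is
trivial. Hence the $S_i$ have disjoint tubular neighborhoods
$N_i\cong S_i\times D^2$ with $N_i\cap S^3=\partial S_i\times D^2$. The product
framing of $l_i$ is the zero framing, because a push-off of $l_i$ bounds a
parallel copy of $S_i$. Take the $N_i$ thin enough to miss all the curves
$l'_j$. Then choose collars
$$K_i=(\text{tubular neighborhood of }l'_i)\times[0,\epsilon]$$
so thin that the $2n$ sets $N_i$, $K_i$ are pairwise disjoint. Identify $K_i$
with $K$ so that $K_i\cap S^3$ corresponds to $V_\beta$, and $l'_i$ to $\beta$,
with matching zero framings.

Let $(A_i,B_i)$ be the decomposition whose genus is that of $S_i$. Lemma
\ref{lemma A} embeds $A_i$ in $N_i$ with $\alpha$ going to $l_i$, and lemma
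\ref{lemma B} embeds $B_i$ in $K_i$ with $\beta$ going to $l'_i$. The $2n$
images are disjoint, and the boundary conditions of section \ref{ABslice} hold.
Therefore $L$ is weakly $A-B$ slice.
\end{proof}

\begin{proof}[Proof of corollary \ref{corollary}]
Each component of the Borromean rings bounds a disk that meets the other
components in exactly two points, lying on the same component. So the surfaces
$S_i$ above can all be taken of genus one. If $(A,B)$ is the genus one
decomposition, the Borromean rings then bound three disjoint copies of $A$ by
lemma \ref{lemma A}, and also three disjoint copies of $B$ by lemma
\ref{lemma B}. This link is not homotopically trivial \cite{M}, so neither $A$
nor $B$ is robust.
\end{proof}

{\em Remarks.} 1. It is customary in the $A-B$ slice problem to work with parts
built from a collar by attaching only $1$- and $2$-handles. Ours have this
form. For $A$, the connected cobordism $\Sigma\smallsetminus\inter U$ from $T$
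to $\partial U$ is built from $1$- and $2$-handles, and we multiply these by
$[0,1]$. For $B\cong Q\,\natural\,P$, note that $X$ and $Y$ are obtained from a
smaller half-ball and a thinner cap, respectively, by attaching $g$ $1$-handles
to each. Spinning turns each of these into a $1$-handle and a $2$-handle.

2. As in \cite{K1}, the construction does not solve the $A-B$ slice problem
itself. If $S_i$ has positive genus, the embedding $B_i\to K_i\subset D^4$ does
not extend to a homeomorphism $\psi$ of $D^4$. Indeed, a meridian of $l'_i$
lying just outside $K_i$ bounds a disk in $D^4\smallsetminus K_i$. The preimage
of this disk under $\psi$ would lie in $A_i$, and its boundary would generate
$\pi_1(V_\alpha)$. By lemma \ref{lemma A}, the curve $\partial S_i$ would then
be null-homotopic in $S_i\times D^2$, which is false.

\end{document}
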